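\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\re}{{\rm Re}\, }
\newcommand{\im}{{\rm Im}\, }
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\reg}{{\rm reg}}

\begin{document}

\title{A short proof of the Baker--Akhiezer specialisation of hyperbolic
relativistic Calogero--Moser eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
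Halln\"as and Ruijsenaars constructed symmetric joint eigenfunctions $J_N$ for
the hyperbolic relativistic Calogero--Moser system by a recursive integral
formula. Halln\"as proved that, at integer coupling, $J_N$ is an explicit
multiple of the antisymmetrisation of a Baker--Akhiezer function $\psi_N$.
We give a short proof of this theorem. The integral is a finite sum of
exponentials in the spectral variables divided by a product of hyperbolic
sines. Its convergence forces the sum to vanish on certain hyperplanes, and a
Vandermonde argument shows that these zeros determine the sum up to a constant.
No difference operators, Harish-Chandra series or duality properties of $J_N$
are used. The iterated residue formula for $\psi_N$ is obtained along the way.
\end{abstract}

\section{Introduction}

After a similarity transformation and a choice of length scale, the commuting
Hamiltonians of Ruijsenaars' hyperbolic relativistic Calogero--Moser system
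\cite{Rui87} become the analytic difference operators
\be\label{Mr}
\sum_{\substack{I\subset\{1,\ldots,N\}\\ |I|=r}}\
\prod_{\substack{j\in I\\ k\notin I}}
\frac{\sinh(\pi(x_j-x_k-ib)/a)}{\sinh(\pi(x_j-x_k)/a)}
\prod_{l\in I}\exp(-i\partial_{x_l}),\qquad r=1,\ldots,N,
\ee
where $a>0$ and $b$ is the coupling parameter. Halln\"as and Ruijsenaars
\cite{HR14,HR21} built symmetric joint eigenfunctions $J_N$ of these operators
by adding one particle at a time. Belousov, Derkachov, Kharchev and Khoroshkin
\cite{BDKK24} later used commuting Baxter operators to prove that $J_N$ is
symmetric in the spectral variables and obeys a duality relation.

Up to constant factors, \eqref{Mr} are Macdonald operators. When $b$ is a
positive integer $m$, they therefore have elementary non-symmetric
eigenfunctions, given by the Baker--Akhiezer (BA) function $\psi_N$ of Etingof
and Styrkas \cite{ES98} and Chalykh \cite{Cha02}. Halln\"as \cite{Hal26} showed
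that $J_N$ is then an explicit multiple of the antisymmetrisation of $\psi_N$.
The free case $m=1$ had been settled in \cite[Thm.~3.1]{HR14}.

The proof in \cite{Hal26}, which is the only one we know of, splits $J_N$ into
$N!$ iterated residues and verifies the axioms of a BA-function for one of
them. The hard part is the vanishing conditions. For $N=2$ they are reduced to
a summation identity, proved by Liouville's theorem. For $N>2$ they are
transported from one root to the others by an $S_N$-equivariance property. This
in turn rests on a difference equation in the spectral variables, supplied by
the duality theorem of \cite{BDKK24}, and on a uniqueness theorem for
Harish-Chandra series \cite{NS12}.

In this paper, we avoid all of these steps by identifying the sum of the $N!$
terms directly. For this sum the vanishing conditions are automatic: they say
that a convergent integral has no poles. We import only the difference equation
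and one special value of the hyperbolic gamma function, and the existence of
the self-dual BA-function, which is needed to state the theorem and is also an
input in \cite{Hal26}.

Several ingredients have precedents. Evaluating the recursion by a contour
shift and residues goes back to \cite{HR14} for $m=1$ and to \cite{Hal26} in
general, and the latter paper also uses the self-duality of $\psi_{N-1}$ to
dispose of unwanted residues. Counting exponents along root directions by a
Vandermonde determinant is how uniqueness of the BA-function is proved in
\cite[Sect.~3]{ES98} and \cite[Sect.~3]{Cha02}. We adapt this count to
antisymmetrised sums and finish it by looking at a weight of maximal length, a
device familiar from proofs of Weyl's character formula. Iterated residue
formulae for BA-functions originate with Felder and Veselov \cite{FV09}; see
also \cite{MMP26} for a recent construction of $\psi_N$ by recursion in $N$.

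Section 2 collects the definitions and the facts we quote. In Section 3 we
state the theorem, establish two lemmas and carry out the induction.

\section{Preliminaries}

Throughout, $m$ is a positive integer and $a>m-1$ is such that
$q\equiv e^{-i\pi/a}$ is not a root of unity. We put
\be
s(z)\equiv 2\sinh(\pi z/a),\qquad c(z)\equiv 2\cosh(\pi z/a),\qquad
\kappa\equiv\frac1a\prod_{n=1}^{m-1}2\sin(\pi n/a),
\ee
and
\be
L\equiv\Big\{-\frac{m-1}{2},\,-\frac{m-3}{2},\,\ldots,\,\frac{m-1}{2}\Big\}.
\ee
For $\mu,y\in\C^N$ we write $(\mu,y)\equiv\sum_j\mu_jy_j$ and
$E_\mu(y)\equiv e^{2\pi(\mu,y)/a}$. The standard basis of $\R^N$ is
$e_1,\ldots,e_N$, and $\R^N_\reg$ is the set of real vectors with pairwise
distinct coordinates. Whenever $x,y\in\C^N$ are given, we set
\be
\bar x\equiv x_1+\cdots+x_N,\qquad u\equiv(y_1-y_N,\ldots,y_{N-1}-y_N).
\ee

\subsection{Joint eigenfunctions}

Let $G(z)\equiv G(1,a;z)$ be the hyperbolic gamma function. It is meromorphic
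and satisfies \cite[Sect.~III]{Rui97}
\be\label{G}
\frac{G(z+i/2)}{G(z-i/2)}=c(z),\qquad G(i(1-a)/2)=a^{-1/2}.
\ee
The functions of \cite{HR14} with parameters $(a_+,a_-,b)=(1,a,m)$ are defined
by $J_1(x,y)\equiv e^{2\pi ixy/a}$ and
\be\label{JN}
J_N(x,y)\equiv\frac{e^{2\pi iy_N\bar x/a}}{(N-1)!}
\int_{\R^{N-1}}dz\,W_{N-1}(z)\,\cS_N^\sharp(x,z)\,J_{N-1}(z,u),
\ee
with the weight and kernel functions
\begin{align}
W_N(x)&\equiv\prod_{1\le j\neq k\le N}
\frac{G(x_j-x_k+i(1+a)/2)}{G(x_j-x_k+i(1+a)/2-im)},\\
\cS_N^\sharp(x,z)&\equiv\prod_{j=1}^N\prod_{k=1}^{N-1}
\frac{G(x_j-z_k-im/2)}{G(x_j-z_k+im/2)}.
\end{align}
Following \cite{Hal26}, we work with the renormalised function
\be
\Phi_N(x,y)\equiv\big(a^{-1/2}G(im-i(1+a)/2)\big)^{N-1}J_N(x,y).
\ee

Introduce $D(t)\equiv\prod_{n=-m+1}^{m-1}s(t+in)$ and
\be
\De_N(x)\equiv\prod_{1\le j<k\le N}s(x_k-x_j),\qquad
\de_N(x)\equiv\prod_{1\le j<k\le N}D(x_k-x_j).
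\ee
Since $s$ and $D$ are odd, $\De_N$ and $\de_N$ are antisymmetric. For
$x\in\R^N_\reg$ we also need the set of $mN$ points
\be
P\equiv\{x_j-il\mid j=1,\ldots,N,\ l\in L\}
\ee
and the functions
\be
K(z)\equiv\prod_{p\in P}\frac{1}{c(z-p)},\qquad
w(p)\equiv\prod_{p'\in P\setminus\{p\}}\frac{1}{s(p-p')}\quad(p\in P).
\ee
They depend on $x$, but not on the order of its coordinates. As $a>m-1$, each
$w(p)$ is finite.

From \eqref{G} and $c(z\pm ia/2)=\pm is(z)$ we get $W_N=\De_N\de_N$,
$\cS_N^\sharp(x,z)=\prod_kK(z_k)$ and $\Phi_N=\kappa^{N-1}J_N$. Thus \eqref{JN}
reads
\be\label{rec}
\Phi_N(x,y)=\frac{\kappa\, e^{2\pi iy_N\bar x/a}}{(N-1)!}
\int_{\R^{N-1}}dz\,\De_{N-1}(z)\de_{N-1}(z)\Phi_{N-1}(z,u)
\prod_{k=1}^{N-1}K(z_k).
\ee

\subsection{Baker--Akhiezer functions}

Let $\psi_N(q,m-1;x,y)$ be the self-dual BA-function of type $A_{N-1}$ with
multiplicity $m-1$, and set
\be
\Psi_N(x,y)\equiv\psi_N(q,m-1;ix,iy).
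\ee
Its weights form the set
\be\label{cN}
\cN_N\equiv\Big\{\sum_{1\le j<k\le N}l_{jk}(e_j-e_k)\ \Big|\ l_{jk}\in L\Big\}.
\ee
This set is $S_N$-invariant, because $L=-L$, and the coordinates of its
elements lie in $(N-1)(m-1)/2+\Z$. Taking all $l_{jk}=(m-1)/2$ gives the weight
$\rho_N$, whose coordinates decrease in steps of $m-1$.

We quote the following properties from \cite{ES98} and
\cite[Sects.~3--4]{Cha02}, with the normalisation used in \cite{Hal26}.
\begin{itemize}
\item[(B1)] There are entire functions $\Psi_{N,\nu}$ such that
\be
\Psi_N(x,y)=\sum_{\nu\in\cN_N}\Psi_{N,\nu}(x)E_{ix+\nu}(y),
\ee
and $\Psi_{N,\rho_N}$ equals
\be
d_N(x)\equiv\prod_{1\le j<k\le N}\prod_{n=1}^{m-1}s(x_k-x_j-in).
\ee
\item[(B2)] If $y_j-y_k=in$ with $n\in\Z$ and $|n|<m$, then interchanging $y_j$
and $y_k$ does not change the value of $\Psi_N(x,y)$.
\item[(B3)] $\Psi_N(x,y)=\Psi_N(y,x)$.
\end{itemize}
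Here (B1) and (B2) come from the definition of the normalised BA-function, and
(B3) is its self-duality. If $N=1$ or $m=1$, then simply
$\Psi_N(x,y)=e^{2\pi i(x,y)/a}$.

We antisymmetrise in either argument:
\be
A_N(x,y)\equiv\sum_{\sigma\in S_N}(-)^\sigma\Psi_N(\sigma x,y),\qquad
B_N(x,y)\equiv\sum_{\sigma\in S_N}(-)^\sigma\Psi_N(x,\sigma y).
\ee
By (B3) we have $A_N(x,y)=B_N(y,x)$, and by (B1)
\be\label{Bexp}
B_N(x,y)=\sum_{\sigma\in S_N}\sum_{\nu\in\cN_N}
(-)^\sigma\Psi_{N,\nu}(x)E_{i\sigma x+\sigma\nu}(y).
\ee
Let $\cH_N\subset\C^N$ be the union of the hyperplanes
\be
y_j-y_k=in,\qquad j\neq k,\quad n=-m+1,\ldots,m-1.
\ee
On each of them, (B2) makes the terms of $B_N$ cancel in pairs. Hence
\be\label{van}
B_N(x,y)=0\ \text{ for } y\in\cH_N,\qquad A_N(x,y)=0\ \text{ for } x\in\cH_N.
\ee

\section{Baker--Akhiezer specialisation}

The result to be proved is Thm.~3.1 of \cite{Hal26}.

\begin{theorem}\label{Thm}
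Let $m$ be a positive integer and suppose that $a>m-1$ and that $e^{-i\pi/a}$
is not a root of unity. Then, for all $N\geq1$ and $x,y\in\R^N_\reg$,
\be\label{main}
\Phi_N(x,y)=C_N\,
\frac{\sum_{\sigma\in S_N}(-)^\sigma\psi_N(e^{-i\pi/a},m-1;i\sigma x,iy)}
{\de_N(x)\prod_{1\le j<k\le N}2\sinh(\pi(y_j-y_k))},
\ee
where
\be
C_N\equiv i^{mN(N-1)/2}\,\kappa^{-(N-1)(N-2)/2}.
\ee
\end{theorem}

The right-hand side of \eqref{main} is meromorphic on $\C^N\times\C^N$, so it
also gives the analytic continuation of $\Phi_N$. In the arXiv version of
\cite{Hal26}, the $y$-dependent factor in the denominator is printed as
$2\sinh(\pi(y_k-y_j)/a)$. This is a misprint: Props.~3.6 and 3.10 of that paper
combine to give exactly \eqref{main}, and for $m=1$ it is \eqref{main} that
agrees with \cite[Thm.~3.1]{HR14}.

The proof also yields a recursion for the BA-function. For $N\geq2$ and
$x\in\R^N_\reg$, define
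\be\label{varphi}
\varphi_N(x,y)\equiv e^{2\pi iy_N\bar x/a}\sum_{l\in L^{N-1}}
\De_{N-1}(p)\Psi_{N-1}(p,u)\prod_{k=1}^{N-1}w(p_k),\qquad p_k\equiv x_k-il_k,
\ee
and
\be
\eps_N\equiv(-1)^{mN(N-1)/2}\big((-i)^{m-1}a\kappa\big)^{1-N}.
\ee

\begin{proposition}\label{Prop}
Under the same hypotheses on $m$ and $a$, for $N\geq 2$ we have
$\de_N(x)\varphi_N(x,y)=\eps_N\Psi_N(x,y)$.
\end{proposition}

Up to normalisation, this is the iterated residue formula of
\cite[Prop.~3.2]{Hal26} with the residues evaluated.

Two observations drive the argument. The first is that the integral in
\eqref{rec}, multiplied by $\prod_k2\sinh(\pi u_k)$, is a finite sum, and that
this remains true as long as $|\im u_k|<m$. The sum must then vanish at
$u_k=in$ for $|n|<m$. The second is that such zeros characterise $B_N$ up to a
constant. We treat these points in turn and then run the induction, starting
from $N=1$.

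\subsection{A one-dimensional integral}

\begin{lemma}\label{Lem:int}
Let $N\geq 2$ and $x\in\R^N_\reg$. Let $r\in mN/2+\Z$ with $|r|\le m(N-2)/2$,
and let $|\im v|<m$. Then
\be
2\sinh(\pi v)\int_\R dz\,e^{2\pi(iv+r)z/a}K(z)
=a\,i^{1-mN}e^{i\pi r}\sum_{p\in P}w(p)e^{2\pi(iv+r)p/a},
\ee
and the integral converges absolutely.
\end{lemma}

\begin{proof}
Call the integrand $f(z)$. Since $|r|+|\im v|<mN/2$, it decays exponentially as
$|\re z|\to\infty$, uniformly for $0\le\im z\le a$. Since $2r-mN$ is even,
$f(z+ia)=e^{-2\pi v}f(z)$. As $|\im p|<a/2$ for $p\in P$, the poles of $f$ in
this strip are the interior points $p+ia/2$. They are simple, and
$c(z+ia/2)=is(z)$ shows that their residues are
\[
\frac{a}{2\pi}\,i^{-mN}e^{-\pi v+i\pi r}\,w(p)e^{2\pi(iv+r)p/a}.
\]
So $(1-e^{-2\pi v})\int_\R f$ is $2\pi i$ times the sum of these residues.
Multiplying by $e^{\pi v}$ gives the claim.
\end{proof}

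\subsection{Uniqueness}

For $x\in\R^N_\reg$, let $\cV_x$ be the vector space of exponential sums
\be\label{F}
F(y)=\sum_{\xi\in S_Nx}\ \sum_{\nu\in\cN_N}F_{\xi,\nu}E_{i\xi+\nu}(y),
\qquad F_{\xi,\nu}\in\C,
\ee
that vanish on $\cH_N$. We call $F_{x,\rho_N}$ the leading coefficient. By
\eqref{Bexp} and \eqref{van}, $B_N(x,\cdot)$ belongs to $\cV_x$, and its
leading coefficient is $d_N(x)$.

\begin{lemma}\label{Lem:uniq}
An element of $\cV_x$ is determined by its leading coefficient.
\end{lemma}

\begin{proof}
We must show that $F_{x,\rho_N}\neq0$ for every non-zero $F\in\cV_x$. Among the
pairs $(\xi,\nu)$ with $F_{\xi,\nu}\neq0$, call extremal those for which the
Euclidean length $|\nu|$ is largest.

Take an extremal pair $(\xi,\nu)$ and indices $j\neq k$, ordered so that the
integer $h\equiv\nu_j-\nu_k$ is non-negative. Put $\alpha\equiv e_j-e_k$ and
let $\tau$ be the transposition of $j$ and $k$. Two exponentials $E_\mu$,
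$E_{\mu'}$ agree on the hyperplane $y_j=y_k$ precisely when
$\mu-\mu'\in\C\alpha$, and distinct exponentials are linearly independent.
Since $F(y+ine_j)$ vanishes on this hyperplane, we obtain
\be\label{Vand}
\sum_{\substack{(\xi',\nu')\\ \xi'-\xi,\ \nu'-\nu\,\in\,\R\alpha}}
F_{\xi',\nu'}\Big(e^{2\pi(-\xi'_j+i\nu'_j)/a}\Big)^n=0,\qquad
n=-m+1,\ldots,m-1.
\ee
In this sum $\xi'\in\{\xi,\tau\xi\}$ and $\nu'=\nu-t\alpha$ with $t\in\Z$. As
$|\nu'|^2=|\nu|^2+2t(t-h)$, only $t=0,\ldots,h$ can contribute.

Suppose that $h\le m-1$. Then the $2(h+1)\le2m$ possible numbers in brackets
are distinct, because $\xi_j\neq\xi_k$ and $h<a$. By Vandermonde's determinant,
a non-zero solution of the $2m-1$ equations \eqref{Vand} has at least $2m$
non-zero entries. So $h=m-1$ and all $2m$ coefficients are non-zero. We have
proved:
\begin{quote}
If $(\xi,\nu)$ is extremal, then $|\nu_j-\nu_k|\ge m-1$ for all $j\neq k$.
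Whenever equality holds, $(\tau\xi,\nu)$ and $(\xi,\tau\nu)$ are extremal too.
\end{quote}

Let $\nu^+\in\cN_N$ be the decreasing rearrangement of such a $\nu$, and put
$\eta\equiv\nu^+-\rho_N$. By the inequalities just proved,
$\eta_1\geq\cdots\geq\eta_N$. By \eqref{cN},
$\eta=-\sum_{j<k}n_{jk}(e_j-e_k)$ with $n_{jk}\geq0$. Hence
$|\eta|^2=-\sum_{j<k}n_{jk}(\eta_j-\eta_k)\le0$, so $\nu$ is a permutation of
$\rho_N$. Successive interchanges of entries differing by $m-1$ now turn $\nu$
into $\rho_N$, which shows that $(\xi,\rho_N)$ is extremal. For $\nu=\rho_N$
all adjacent transpositions may be applied to $\xi$, and they generate $S_N$.
Thus $(x,\rho_N)$ is extremal.
\end{proof}

\subsection{The inductive step}

We prove \eqref{main} together with the identity $A_N=B_N$. Both are trivial
for $N=1$. Let $N\geq2$, assume both for $N-1$, and fix $x\in\R^N_\reg$.
Consider the entire function
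\be\label{R}
R(y)\equiv\frac{e^{2\pi iy_N\bar x/a}}{(N-1)!}\sum_{p\in P^{N-1}}
\De_{N-1}(p)A_{N-1}(p,u)\prod_{k=1}^{N-1}w(p_k).
\ee

\medskip\noindent\emph{Step 1: the integral.}
By \eqref{Bexp}, the function
$\De_{N-1}(z)A_{N-1}(z,u)=\De_{N-1}(z)B_{N-1}(u,z)$ is a finite linear
combination of exponentials $E_{i\sigma u+r}(z)$, where $\sigma\in S_{N-1}$ and
\[
r=\sum_{1\le j<k\le N-1}r_{jk}(e_j-e_k),\qquad r_{jk}\in L\pm\tfrac12.
\]
Each coordinate $r_k$ is a sum of $N-2$ numbers in $m/2+\Z$ of modulus at most
$m/2$, so it satisfies the hypotheses of Lemma \ref{Lem:int}. Moreover,
$\sum_kr_k=0$. We apply the lemma in each variable $z_k$ to each exponential.
The phases $e^{i\pi r_k}$ multiply to $1$, and $\prod_k2\sinh(\pi(\sigma u)_k)$
does not depend on $\sigma$. For all $y\in\C^N$ with $|\im u_k|<m$,
$k=1,\ldots,N-1$, we thus get
\begin{multline}\label{key}
\prod_{k=1}^{N-1}2\sinh(\pi u_k)\cdot\frac{e^{2\pi iy_N\bar x/a}}{(N-1)!}
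\int_{\R^{N-1}}dz\,\De_{N-1}(z)A_{N-1}(z,u)\prod_{k=1}^{N-1}K(z_k)\\
=(-1)^{mN(N-1)/2}(ia)^{N-1}R(y),
\end{multline}
with an absolutely convergent integral. Now let $y\in\R^N_\reg$ and insert the
$N-1$ case of \eqref{main}, valid for almost all $z$, in \eqref{rec}. Then
\eqref{key} gives
\be\label{PhiR}
\Phi_N(x,y)\prod_{1\le j<k\le N}2\sinh(\pi(y_j-y_k))
=(-1)^{mN(N-1)/2}(ia)^{N-1}\kappa\,C_{N-1}R(y).
\ee

\medskip\noindent\emph{Step 2: $R$ vanishes on $\cH_N$.}
Let $n$ be an integer with $|n|<m$. If $y_j-y_k=in$ with $j,k<N$, then
$u\in\cH_{N-1}$. Since $A_{N-1}=B_{N-1}$, every term of \eqref{R} is zero by
\eqref{van}. If $y_j-y_N=u_j=in$ and $|\im u_k|<m$ for all $k$, then the
left-hand side of \eqref{key} is zero, because $\sinh(\pi u_j)=0$. By
analyticity, $R$ vanishes on this whole hyperplane as well.

\medskip\noindent\emph{Step 3: $R$ belongs to $\cV_x$.}
If two coordinates of $p\in P^{N-1}$ have the same real part, then
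$p\in\cH_{N-1}$, and the corresponding term of \eqref{R} is zero by
\eqref{van}. The remaining points are given by $p_k=\xi_k-il_k$, with unique
$\xi\in S_Nx$ and $l\in L^{N-1}$. They form an $S_{N-1}$-invariant set and
$\De_{N-1}$ is antisymmetric, so in the sum over them we may replace
$A_{N-1}/(N-1)!$ by $\Psi_{N-1}$. This yields
\be\label{Rsum}
R(y)=\sum_{\xi\in S_Nx}\varphi_N(\xi,y).
\ee
Next, expand $\Psi_{N-1}$ by (B1). For $\nu'\in\cN_{N-1}$, viewed as a vector
in $\R^N$ with last coordinate zero, we have
\be\label{exps}
e^{2\pi iy_N\bar x/a}E_{ip+\nu'}(u)=E_{i\xi+\nu}(y),\qquad
\nu\equiv\nu'+\sum_{k=1}^{N-1}l_k(e_k-e_N)\in\cN_N.
\ee
Hence $\varphi_N(\xi,\cdot)$ is a linear combination of the $E_{i\xi+\nu}$ with
$\nu\in\cN_N$. Together with Step 2, this shows that $R\in\cV_x$.

\medskip\noindent\emph{Step 4: the leading coefficient.}
In \eqref{exps}, the last coordinate shows that $\nu=\rho_N$ only if all
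$l_k=(m-1)/2$, and then $\nu'=\rho_{N-1}$. So the leading coefficient of $R$
comes from the single point with $p_k=x_k-i(m-1)/2$. There, with
$g(t)\equiv\prod_{n=0}^{m-1}s(t-in)$,
\[
w(p_k)^{-1}=\prod_{n=1}^{m-1}s(-in)\prod_{j\neq k}g(x_k-x_j)
=(-i)^{m-1}a\kappa\prod_{j\neq k}g(x_k-x_j),
\]
where $j$ runs from $1$ to $N$. Since $\De_{N-1}$ and $d_{N-1}$ depend only on
differences of coordinates, the leading coefficient of $\de_N(x)R$ is
\[
\frac{d_{N-1}(x_1,\ldots,x_{N-1})}{\big((-i)^{m-1}a\kappa\big)^{N-1}}
\prod_{1\le j<k\le N-1}\frac{s(x_k-x_j)D(x_k-x_j)}{g(x_k-x_j)g(x_j-x_k)}
\prod_{k=1}^{N-1}\frac{D(x_N-x_k)}{g(x_k-x_N)}.
\]
From $g(-t)=(-1)^m\prod_{n=0}^{m-1}s(t+in)$ we read off
\[
\frac{D(t)}{g(-t)}=(-1)^m\prod_{n=1}^{m-1}s(t-in),\qquad
\frac{s(t)D(t)}{g(t)g(-t)}=(-1)^m.
\]
The leading coefficient of $\de_N(x)R$ is therefore $\eps_Nd_N(x)$.

\medskip\noindent\emph{Step 5: conclusion.}
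By Lemma \ref{Lem:uniq},
\be\label{RB}
\de_N(x)R(y)=\eps_NB_N(x,y).
\ee
Use \eqref{Rsum} and \eqref{Bexp} to pick out, on both sides, the exponentials
$E_\mu$ with $\im\mu=x$. This gives $\de_N(x)\varphi_N(x,y)=\eps_N\Psi_N(x,y)$,
which is Prop.~\ref{Prop}. As this holds for every $x\in\R^N_\reg$, we may
antisymmetrise it in $x$. By \eqref{Rsum} and the antisymmetry of $\de_N$, the
result is
\be\label{RA}
\de_N(x)R(y)=\eps_NA_N(x,y).
\ee
Comparing with \eqref{RB}, we find $A_N=B_N$, first for $x\in\R^N_\reg$ and
then everywhere, since both sides are entire. Finally, substituting \eqref{RA}
in \eqref{PhiR} gives \eqref{main} with the constant
\[
(-1)^{mN(N-1)/2}(ia)^{N-1}\kappa\,\eps_N\,C_{N-1}
=i^{m(N-1)}\kappa^{2-N}C_{N-1}=C_N.
\]
This completes the induction, and with it the proofs of Thm.~\ref{Thm} and
Prop.~\ref{Prop}.\qed

\end{document}
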